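\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\B}[1]{\boldsymbol{#1}}
\newcommand{\Scal}{\mathcal{S}}
\newcommand{\Ocal}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{ass}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{Counting connected multitype graphs through odd orientations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short and self-contained proof of a theorem of Andreis and Veshaj, which finds the exponential rate of the number of connected labelled multitype graphs with given vertex and edge counts and a linear excess of edges. The proof replaces connectedness by a parity condition. The probability that a random orientation of a connected graph gives odd out-degree to every vertex other than a root depends only on the number of vertices. Conversely, a Poisson random digraph conditioned to have odd out-degrees contains a random mapping, and so has very few components. Since the out-degrees are independent, the rate can be computed one vertex at a time. The nonlinear system that describes it is solved by minimizing a strictly convex function. No large-deviation principle, giant component or enumeration of trees is needed.
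\end{abstract}

\section{Introduction}

Cayley's formula counts the connected graphs on $n$ labelled vertices with the least possible number of edges. When the number of edges is allowed to exceed this minimum by a growing amount, the asymptotic count is due to Bender, Canfield and McKay~\cite{BCM90}, who obtained it from a recurrence. Their formula has since been reached in several other ways. Pittel and Wormald~\cite{PW05} went through the $2$-core, and van der Hofstad and Spencer~\cite{HS06} through breadth-first search. Coja-Oghlan, Moore and Sanwalani~\cite{CMS07} viewed a connected graph as the giant component of a larger random graph, a method that also applies to hypergraphs (see also~\cite{BR16}). De~Panafieu~\cite{Pan19} used generating functions to refine the estimate when the excess is linear.

Less is known when the vertices carry types and the number of edges between each two types is prescribed. Multitype trees are counted in~\cite{BM14}, and bounds for connected bipartite graphs are given in~\cite{DEKM23}. On the probabilistic side, the natural model is the inhomogeneous random graph of Bollob\'as, Janson and Riordan~\cite{BJR07}, in which the edge counts are random. Andreis, K\"onig, Langhammer and Patterson~\cite[Theorem~3.6]{AKLP23} found the exponential rate of the probability that this graph is connected, by a long argument involving the giant component of a larger graph.

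Building on that result, Andreis and Veshaj~\cite{AV26} recently determined the number of connected multitype graphs with linear excess up to a factor $e^{o(n)}$. They apply the G\"artner--Ellis theorem to the edge counts of a graph conditioned to be connected, and pass to exact counts by a comparison argument. To tune the model they solve a nonlinear system, using the Bradley--Terry equations and the Poincar\'e--Miranda theorem. Theirs is the only earlier proof that we know.

In this paper we prove the same theorem directly, without using~\cite{AKLP23} or any result of~\cite{AV26}. The idea is to orient the edges at random and look at the parities of the out-degrees. In a connected graph, the probability that all vertices other than a root have odd out-degree is exactly $2^{1-n}$. In a Poisson random multigraph the out-degrees are independent, so the probability of the same event is an explicit product. Comparing the two gives the upper bound. For the lower bound we condition all out-degrees to be odd. The vertices still choose their arcs independently, so the edge counts concentrate by Chebyshev's inequality. Moreover, an odd number is at least one, so the digraph contains a random mapping and has only $O(\log n)$ components on average. These can be joined at a subexponential cost.

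The ingredients are classical. The parity lemma is folklore; see~\cite{FK02} for background on orientations with parity constraints. The logarithmic number of components of a uniform random mapping goes back to Kruskal~\cite{Kru54}, and components are joined by the usual sprinkling argument. From~\cite{AV26} we keep the choice of the kernel, and the device of shrinking it slightly so as to approach the prescribed edge counts from below. Our contribution is the use of odd orientations in place of connectedness, which we have not seen elsewhere, together with a convexity argument for the nonlinear system.

\subsection{Bipartite graphs with a linear excess of edges}

We begin with the most familiar special case. Let $\mathcal C(i,j,\ell)$ count the connected spanning subgraphs of the complete bipartite graph $K_{i,j}$ that have $i+j+\ell$ edges.

\begin{corollary}[{\cite[Corollary 1.1]{AV26}}]\label{cor:bip}
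Suppose that $i_n+j_n=n$, $i_n/n\to p\in(0,1)$ and $\ell_n/n\to c\in(0,\infty)$. The equations
\[
(1+c)\frac{2y_1y_2}{y_1+y_2}=p\log\frac{1+y_1}{1-y_1}=(1-p)\log\frac{1+y_2}{1-y_2}
\]
have exactly one solution in $(0,1)^2$, and $\mathcal C(i_n,j_n,\ell_n)=\binom{i_nj_n}{n+\ell_n}e^{n\phi+o(n)}$, where
\[
\phi=p\log\frac{2y_1}{1-y_1}+(1-p)\log\frac{2y_2}{1+y_2}-(1+c)\Big[1+\log\frac{2y_1y_2}{y_1+y_2}\Big].
\]
\end{corollary}

\subsection{Multitype graphs with a prescribed edge matrix}

For the general statement we follow the notation of~\cite{AV26}.

\begin{definition}[Profile and edge matrix]
Let $\Scal=\{1,\dots,d\}$ be the set of types. A \emph{profile} is a vector $\B n=(n_r)_{r\in\Scal}$ of positive integers, with sum $n$. We fix a set $V$ of $n$ labelled vertices, $n_r$ of which have type $r$. The number of unordered pairs of distinct vertices with types $\{r,s\}$ is
\[
J_{rs}=n_rn_s\quad(r\ne s),\qquad J_{rr}=\binom{n_r}{2}.
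\]
The \emph{edge matrix} of a graph on $V$ is the symmetric matrix $\B\eps$ whose entry $\eps_{rs}$ is the number of edges of type $\{r,s\}$. For a multigraph, edges are counted with multiplicity.
\end{definition}

There are $B(\B n,\B\eps)=\prod_{r\le s}\binom{J_{rs}}{\eps_{rs}}$ simple graphs on $V$ with edge matrix $\B\eps$. We denote by $C(\B n,\B\eps)$ the number of connected ones, and by
\[
P(\B n,\B\eps)=C(\B n,\B\eps)/B(\B n,\B\eps)
\]
their proportion. As usual, $\delta_{rs}$ is the Kronecker delta, and a nonnegative matrix is \emph{irreducible} if its positive entries form a strongly connected digraph on $\Scal$.

\begin{ass}\label{ass}
The vector $\B\nu$ has positive entries with sum $1$. The symmetric matrix $\B a$ satisfies $2^{\delta_{rs}}a_{rs}=w_{rs}+w_{sr}$ for some nonnegative irreducible matrix $\B w$ such that $\sum_s w_{rs}>\nu_r$ for every $r\in\Scal$.
\end{ass}

\begin{theorem}[{\cite[Theorem 1.5]{AV26}}]\label{thm:main}
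Under Assumption~\ref{ass}, the system
\begin{equation}\label{eq:system}
\sum_{s}2^{\delta_{rs}}a_{rs}\frac{2y_ry_s}{y_r+y_s}=\nu_r\log\frac{1+y_r}{1-y_r},\qquad r\in\Scal,
\end{equation}
has exactly one solution $\B y\in(0,1)^d$. Put $\eta_{rs}=2y_ry_s/(y_r+y_s)$ and
\begin{equation}\label{eq:phi}
\varphi(\B\nu,\B a)=\sum_r\nu_r\log\frac{2y_r}{1+y_r}-\sum_{r\le s}a_{rs}\big[1+\log\eta_{rs}-\eta_{rs}\big].
\end{equation}
Then, for all sequences of profiles and edge matrices with $\B n/n\to\B\nu$ and $\B\eps_n/n\to\B a$,
\[
C(\B n,\B\eps_n)=B(\B n,\B\eps_n)\,e^{n[\varphi(\B\nu,\B a)+o(1)]}.
\]
\end{theorem}

To obtain Corollary~\ref{cor:bip}, take $\B\nu=(p,1-p)$ and let $\B w$ have zero diagonal, $w_{12}=p+c/2$ and $w_{21}=1-p+c/2$. Then substitute $(1+c)\eta_{12}=p\log\frac{1+y_1}{1-y_1}$ in the last term of~\eqref{eq:phi}.

\begin{remark}[On the meaning of the formula]
Each term in~\eqref{eq:phi} has a simple meaning in our proof. The first sum comes from the probability that all out-degrees are odd. The second is the cost for independent Poisson variables to equal the prescribed edge counts. The system~\eqref{eq:system} says that these counts become the typical ones once the out-degrees are conditioned to be odd.
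\end{remark}

\section{Proof of Theorem~\ref{thm:main}}

We first relate connectedness to parity, and then study the model conditioned on odd out-degrees. Next we compare multigraphs with simple graphs and choose the parameters. The two bounds are assembled in Section~\ref{sec:proof}. Throughout, $\B n/n\to\B\nu$, and $n$ is large enough that every $n_r\ge2$. Note that $J_{rs}/n^2\to2^{-\delta_{rs}}\nu_r\nu_s$. We write $c(H)$ for the number of components of a multigraph $H$.

\subsection{Poisson multigraphs and connectedness}

A \emph{kernel} is a symmetric nonnegative $d\times d$ matrix $\B\kappa$ with no zero row. For vertices $v,u$ we write $\kappa_{vu}$ for the entry indexed by their types. We set
\[
\lambda_r(\B\kappa)=\frac12\sum_s\kappa_{rs}\nu_s>0,\qquad q(\B\kappa)=\sum_r\nu_r\log\big(1-e^{-2\lambda_r(\B\kappa)}\big).
\]
Independently for each ordered pair $(v,u)$ of distinct vertices, draw a Poisson number of arcs from $v$ to $u$, with mean $\kappa_{vu}/(2n)$. Let $G$ be the multigraph obtained by forgetting the directions, and let $\B M$ be its edge matrix. For a symmetric matrix $\B m$ of nonnegative integers, let $G_{\B m}$ be the multigraph made of $m_{rs}$ independent uniform pairs of type $\{r,s\}$ for each $r\le s$.

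By the splitting property of Poisson variables, the random digraph can be generated in either of the following ways.
\begin{itemize}
\item[(E)] \emph{Edge by edge.} The counts $M_{rs}$, $r\le s$, are independent Poisson variables with means $\kappa_{rs}J_{rs}/n$. Given $\B M=\B m$, the multigraph $G$ has the law of $G_{\B m}$. Given $G$, the edges are oriented by independent fair coins.
\item[(V)] \emph{Vertex by vertex.} The out-degrees $X_v$ are independent Poisson variables with means $\lambda^{(n)}_v=\sum_{u\ne v}\kappa_{vu}/(2n)$. Given the out-degrees, the heads of the arcs are chosen independently, an arc leaving $v$ pointing to $u\ne v$ with probability $\kappa_{vu}/(2n\lambda_v^{(n)})$.
\end{itemize}
The mean $\lambda^{(n)}_v$ depends only on the type $r$ of $v$, and tends to $\lambda_r(\B\kappa)$. This remains true if the model is built from kernels $\B\kappa^{(n)}\to\B\kappa$.

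We need two facts about a Poisson variable $X$. First, if its mean is $\lambda>0$, then
\begin{equation}\label{eq:odd}
\PP(X\text{ odd})=\tfrac12(1-e^{-2\lambda}),\qquad \EE[X\mid X\text{ odd}]=\lambda\coth\lambda,\qquad \EE[X(X-1)\mid X\text{ odd}]=\lambda^2.
\end{equation}
Second, if its mean is $\theta z$, where $\theta>0$ and $z=O(n)$ is a nonnegative integer, then Stirling's formula gives
\begin{equation}\label{eq:stirling}
\PP(X=z)=e^{z\,h(\theta)+O(\log n)},\qquad\text{where } h(\theta)=1+\log\theta-\theta .
\end{equation}
The error term does not depend on $\theta$, and the case $z=0$ is included.

The link with connectedness is the following.

\begin{lemma}[Parity]\label{lem:parity}
Let $H$ be a loopless multigraph on $n$ vertices, with one root in each component. If the edges are oriented by independent fair coins, then the probability that every non-root vertex has odd out-degree is $2^{c(H)-n}$.
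\end{lemma}

\begin{proof}
Fix a spanning tree of each component. For each of the $n-c(H)$ non-root vertices $v$, let $e_v$ be the tree edge from $v$ to its parent. Orient the edges outside the trees first, and then the edges $e_v$, in decreasing order of the depth of $v$. When we come to $e_v$, all other edges at $v$ have been oriented. So exactly one of the two orientations of $e_v$ makes the out-degree of $v$ odd.
\end{proof}

Fix a vertex $\rho$. By (E) and the lemma, the probability that $X_v$ is odd for all $v\ne\rho$ is at least $2^{1-n}\PP(G\text{ is connected})$. By (V) and~\eqref{eq:odd}, the same probability equals $\prod_{v\neq\rho}\frac12(1-e^{-2\lambda^{(n)}_v})$. Hence, for the model built from any kernels $\B\kappa^{(n)}$ converging to a kernel $\B\kappa$,
\begin{equation}\label{eq:upper}
\PP(G\text{ is connected})\le\prod_{v\ne\rho}\big(1-e^{-2\lambda_v^{(n)}}\big)=e^{nq(\B\kappa)+o(n)}.
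\end{equation}
Similarly, the event $\Ocal$ that all $n$ out-degrees are odd satisfies
\begin{equation}\label{eq:O}
\PP(\Ocal)=2^{-n}e^{nq(\B\kappa)+o(n)}\qquad\text{and}\qquad\PP(\Ocal\mid G)\le2^{c(G)-n}.
\end{equation}

\subsection{Edge counts and components conditional on odd out-degrees}

We now show that conditioning on $\Ocal$ produces a multigraph with predictable edge counts and few components. For a kernel $\B\kappa$, define
\[
\theta_{rs}(\B\kappa)=\frac{2}{\coth\lambda_r(\B\kappa)+\coth\lambda_s(\B\kappa)},\qquad
\alpha_{rs}(\B\kappa)=\frac{\nu_r\kappa_{rs}\nu_s}{2^{\delta_{rs}}\,\theta_{rs}(\B\kappa)},
\]
and
\[
\Phi(\B\kappa)=q(\B\kappa)-\sum_{r\le s}\alpha_{rs}(\B\kappa)\,h\big(\theta_{rs}(\B\kappa)\big).
\]
The matrix $\B\alpha(\B\kappa)$ is the one that appears in~\cite[Proposition~2.2]{AV26} as the typical edge matrix conditional on connectedness.

\begin{proposition}[Few components]\label{prop:few}
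For every kernel $\B\kappa$ there are symmetric nonnegative integer matrices $\B m_n$, vanishing wherever $\B\kappa$ does, such that $\B m_n/n\to\B\alpha(\B\kappa)$ and
\[
\PP\big(c(G_{\B m_n})\le\sqrt n\,\big)\ge e^{n\Phi(\B\kappa)+o(n)}.
\]
\end{proposition}

\begin{proof}
Write $\PP^*$ and $\EE^*$ for probability and expectation conditional on $\Ocal$. In description (V), this conditioning only replaces each $X_v$ by a Poisson variable conditioned to be odd. In particular, the vertices still act independently.

\medskip\noindent\textbf{Step 1.} \emph{The edge counts concentrate.}
By~\eqref{eq:odd}, the expected number of arcs from $v$ to $u\ne v$ under $\PP^*$ is $\frac{\kappa_{vu}}{2n}\coth\lambda_v^{(n)}$. Summing over both directions of the $J_{rs}$ pairs of type $\{r,s\}$, we get $\EE^*M_{rs}/n\to\alpha_{rs}(\B\kappa)$. Also, $M_{rs}$ is a sum of independent contributions from the vertices, that of $v$ lying between $0$ and $X_v$. Its variance is therefore at most $\sum_v\EE^*X_v^2=O(n)$. By Chebyshev's inequality, with $\PP^*$-probability tending to one,
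\begin{equation}\label{eq:window}
|M_{rs}-\EE^*M_{rs}|\le n^{2/3}\qquad\text{for all }r,s.
\end{equation}

\noindent\textbf{Step 2.} \emph{There are few components.}
On $\Ocal$ every vertex $v$ sends at least one arc. Let $f(v)$ be the head of the first. The values $f(v)$ are independent, and by (V) the stochastic matrix $Q_{vu}=\PP^*(f(v)=u)$ has entries at most $K/n$ for some constant $K$. The same bound holds for every power $Q^j$, $j\geq1$, because its entries are averages of entries of $Q$. Each component of $G$ is mapped into itself by $f$, and so contains a cycle of $f$. The expected number of cycles of length $j$ is
\[
\frac1j\sum_{v_1,\dots,v_j\text{ distinct}}Q_{v_1v_2}Q_{v_2v_3}\cdots Q_{v_jv_1}\le\frac{\operatorname{tr}Q^j}{j}\le\frac Kj .
\]
Thus $\EE^*c(G)\le K(1+\log n)$, and $\PP^*(c(G)\le\sqrt n)\to1$ by Markov's inequality.

\medskip\noindent\textbf{Step 3.} \emph{Removing the conditioning.}
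Only polynomially many integer matrices satisfy~\eqref{eq:window}. By Steps 1 and 2, one of them, say $\B m_n$, has
\[
\PP^*\big(\B M=\B m_n,\ c(G)\le\sqrt n\,\big)\ge n^{-O(1)}.
\]
Then $\B m_n/n\to\B\alpha(\B\kappa)$, and $\B m_n$ vanishes wherever $\B\kappa$ does, since it is a possible value of $\B M$. Using both parts of~\eqref{eq:O}, and then (E), we obtain
\[
2^{-n}e^{nq(\B\kappa)+o(n)}\le\PP\big(\Ocal,\ \B M=\B m_n,\ c(G)\le\sqrt n\,\big)\le2^{\sqrt n-n}\,\PP(\B M=\B m_n)\,\PP\big(c(G_{\B m_n})\le\sqrt n\,\big).
\]
When $\kappa_{rs}>0$, the ratio of the unconditioned mean $\kappa_{rs}J_{rs}/n$ to $(\B m_n)_{rs}$ tends to $\theta_{rs}(\B\kappa)$. So~\eqref{eq:stirling} gives
\[
\PP(\B M=\B m_n)=\exp\Big\{n\sum_{r\le s}\alpha_{rs}(\B\kappa)\,h\big(\theta_{rs}(\B\kappa)\big)+o(n)\Big\},
\]
and the claim follows.
\end{proof}

\subsection{Reaching the prescribed edge counts}

The next lemma passes between the multigraphs $G_{\B m}$ and simple graphs with an exact edge matrix.

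\begin{lemma}[Comparison]\label{lem:compare}
Let $\B\eps$ be the edge matrix of a simple graph on $V$.
\begin{itemize}
\item[(i)] We have $\PP(G_{\B\eps}\text{ is connected})\ge P(\B n,\B\eps)\prod_{r\le s}(1-\eps_{rs}/J_{rs})^{\eps_{rs}}$.
\item[(ii)] Let $\B\kappa$ be an irreducible kernel and let $k\ge1$. Suppose that $m_{rs}+k\le\eps_{rs}$ when $\kappa_{rs}>0$, and $m_{rs}=0$ otherwise. Then $P(\B n,\B\eps)\ge n^{-2k}\,\PP(c(G_{\B m})\le k)$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The probability that $G_{\B\eps}$ has no repeated edge is at least the displayed product. Given this event, $G_{\B\eps}$ is uniform among the simple graphs with edge matrix $\B\eps$.

(ii) For each $r\le s$, take an infinite sequence of independent uniform pairs of type $\{r,s\}$. The first $m_{rs}$ terms of each sequence form $G_{\B m}$. The first $\eps_{rs}$ \emph{distinct} values in each sequence form a simple graph $H$ with edge matrix $\B\eps$, which is uniform by symmetry.

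Since $\B\kappa$ is an irreducible kernel, the pairs $\{v,u\}$ with $\kappa_{vu}>0$ form a connected graph on $V$. So if $c(G_{\B m})\le k$, there is a list of at most $k$ such pairs whose addition makes $G_{\B m}$ connected. Choose one by a fixed rule. Given $G_{\B m}$, the listed pairs are the very next terms of their sequences with probability at least $n^{-2k}$. In that case the listed pairs and the edges of $G_{\B m}$ all occur among the first $\eps_{rs}$ terms of their sequences. Hence they belong to $H$, and $H$ is connected.
\end{proof}

\subsection{Choice of the kernel}

It remains to find a kernel with $\B\alpha(\B\kappa)=\B a$. This is where the strict inequalities in Assumption~\ref{ass} are used.

\begin{proposition}[Calibration]\label{prop:cal}
Under Assumption~\ref{ass}, the system~\eqref{eq:system} has exactly one solution $\B y\in(0,1)^d$. The matrix $\kappa^*_{rs}=2^{\delta_{rs}}a_{rs}\eta_{rs}/(\nu_r\nu_s)$ is an irreducible kernel, and
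\[
\theta_{rs}(\B\kappa^*)=\eta_{rs},\qquad\B\alpha(\B\kappa^*)=\B a,\qquad\Phi(\B\kappa^*)=\varphi(\B\nu,\B a).
\]
\end{proposition}

\begin{proof}
For $\B x\in[0,\infty)^d$, let
\[
F(\B x)=\sum_{r,s}w_{rs}\log(e^{x_r}+e^{x_s})-\sum_r\nu_rx_r+\sum_r\nu_r\sum_{j\ge1}\frac{e^{-2jx_r}}{2j(2j+1)}.
\]
(Up to a linear term, the first sum is the negative log-likelihood of the Bradley--Terry model~\cite{Zer29}, which also appears in~\cite{AV26}.) The function $F$ is continuous. It is strictly convex, since the first two sums give a convex function and the last one is strictly convex. On $(0,\infty)^d$ it is smooth, and with $y_r=e^{-x_r}$,
\[
\frac{\partial F}{\partial x_r}=\sum_s(w_{rs}+w_{sr})\frac{y_s}{y_r+y_s}-\frac{\nu_r}{2y_r}\log\frac{1+y_r}{1-y_r}.
\]
So the solutions of~\eqref{eq:system} correspond to the critical points of $F$ in $(0,\infty)^d$, of which there is at most one. On the other hand,
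\[
F(\B x)\ge\sum_r\Big(\sum_sw_{rs}-\nu_r\Big)x_r\to\infty\qquad\text{as }|\B x|\to\infty,
\]
so $F$ attains its minimum. The formula for $\partial F/\partial x_r$ holds whenever $x_r>0$, and it tends to $-\infty$ as $x_r\downarrow0$. Hence no coordinate of the minimizer is zero, and the minimizer is a critical point.

The matrix $\B\kappa^*$ is symmetric and is positive wherever $\B w$ is, so it is an irreducible kernel. The system~\eqref{eq:system} reads $2\lambda_r(\B\kappa^*)=\log\frac{1+y_r}{1-y_r}$. Therefore
\[
\coth\lambda_r(\B\kappa^*)=\frac1{y_r}\qquad\text{and}\qquad1-e^{-2\lambda_r(\B\kappa^*)}=\frac{2y_r}{1+y_r},
\]
and the three identities follow by substitution.
\end{proof}

\subsection{Proof of the theorem}\label{sec:proof}

Existence and uniqueness of $\B y$ are given by Proposition~\ref{prop:cal}. We have to show that $\frac1n\log P(\B n,\B\eps_n)\to\varphi(\B\nu,\B a)$. We write $\eps_{rs}$ for the entries of $\B\eps_n$.

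\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Upper bound.} Build the Poisson model from $\kappa^{(n)}_{rs}=n\eta_{rs}\eps_{rs}/J_{rs}$. These matrices converge to $\B\kappa^*$, and so are kernels for large $n$. Each $M_{rs}$ has mean exactly $\eta_{rs}\eps_{rs}$, so~\eqref{eq:stirling} applies to every pair of types, including those with $a_{rs}=0$. Since $\eps_{rs}=O(n)$ and $J_{rs}$ is of order $n^2$, the product in Lemma~\ref{lem:compare}(i) is bounded away from zero. Thus~\eqref{eq:upper} and (E) give
\begin{align*}
e^{nq(\B\kappa^*)+o(n)}&\ge\PP(\B M=\B\eps_n)\,\PP(G_{\B\eps_n}\text{ is connected})\\
&\ge\exp\Big\{n\sum_{r\le s}a_{rs}h(\eta_{rs})+o(n)\Big\}\,P(\B n,\B\eps_n).
\end{align*}
By Proposition~\ref{prop:cal}, this says that $\limsup\frac1n\log P(\B n,\B\eps_n)\le\varphi(\B\nu,\B a)$.

\medskip
\emph{Lower bound.} Fix $t\in(0,1)$ and put $\lambda_r=\lambda_r(\B\kappa^*)$. Since $x\coth x$ is strictly increasing on $(0,\infty)$, whenever $\kappa^*_{rs}>0$ we have
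\[
\alpha_{rs}(t\B\kappa^*)=\frac{\nu_r\kappa^*_{rs}\nu_s}{2^{\delta_{rs}}}\cdot\frac{t\coth(t\lambda_r)+t\coth(t\lambda_s)}{2}<\alpha_{rs}(\B\kappa^*)=a_{rs}.
\]
Let $\B m_n$ be the matrices given by Proposition~\ref{prop:few} for the kernel $t\B\kappa^*$. For large $n$ they satisfy the hypotheses of Lemma~\ref{lem:compare}(ii), with $\B\kappa=\B\kappa^*$, $\B\eps=\B\eps_n$ and $k=\sqrt n$. Consequently
\[
P(\B n,\B\eps_n)\ge n^{-2\sqrt n}\,\PP\big(c(G_{\B m_n})\le\sqrt n\,\big)\ge e^{n\Phi(t\B\kappa^*)+o(n)}.
\]
The explicit function $t\mapsto\Phi(t\B\kappa^*)$ is continuous on $(0,1]$. Letting $t\uparrow1$, we conclude that
\[
\liminf_{n\to\infty}\frac1n\log P(\B n,\B\eps_n)\ge\Phi(\B\kappa^*)=\varphi(\B\nu,\B a).\qedhere
\]
\end{proof}

\end{document}
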